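\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\covol}{covol}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\title[Asymptotically sharp height bounds]{Local energies and asymptotically sharp\\ global height bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fili and Petsche bounded the limit infimum of the Weil height of the totally $S$-adic numbers from below by half of a sum of local energies. We prove that their bound is never attained, but that it is the main term of an asymptotic formula. For every finite $S$, the error is at most an absolute constant times the square root of the sum of the squares of the energies. When $S$ is the set of primes between $X$ and $\kappa X$, the same main term gives the infimum of the height over all irrational totally $S$-adic numbers.
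\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local energies and the limit infimum of the height}
Let $S$ be a nonempty set of places of $\QQ$, and write $L_S$ for the field of algebraic numbers whose minimal polynomial splits over $\QQ_v$ for every $v\in S$. With $h$ the absolute logarithmic Weil height, put
\[
\ell(S)=\liminf_{\alpha\in L_S}h(\alpha).
\]
The energy of a Borel probability measure $\nu$ on $\PP^1(\QQ_v)$ is
\[
I(\nu)=\iint-\log\delta(x,y)\,d\nu(x)\,d\nu(y),\qquad
\delta(x,y)=\frac{|x-y|_v}{\max\{1,|x|_v\}\max\{1,|y|_v\}}.
\]
Fili and Petsche \cite[Theorems 1 and 3]{FP} showed that it has a unique minimizer $\mu_v$, that the minimal energy $I_v=I(\mu_v)$ is
\[
I_p=\frac{p\log p}{p^2-1},\qquad I_\infty=\frac{7\zeta(3)}{2\pi^2},
\]
and that
\begin{equation}\label{FPbound}
\ell(S)\geq B(S):=\frac12\sum_{v\in S}I_v .
\end{equation}
Except for $S=\{\infty\}$, they left open whether equality holds. Our main result bounds the difference between the two sides from above and from below.

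\begin{thm}\label{Main}
Let $S$ be a nonempty set of places of $\QQ$.
\begin{itemize}
\item[{\bf (a)}] If $S$ is finite, then
\[
\ell(S)\leq\frac12\sum_{v\in S}I_v+30\Big(\sum_{v\in S}I_v^2\Big)^{1/2}.
\]
If $\infty\notin S$ and the least prime in $S$ exceeds a certain absolute constant, then $30$ may be replaced by $3$.
\item[{\bf (b)}] If $B(S)<\infty$, then $\ell(S)>B(S)$. If $S$ is a finite set of primes, then
\[
\ell(S)\geq B(S)+\frac{B(S)^2}{20\sum_{p\in S}\log p}.
\]
\end{itemize}
\end{thm}

Since $\sum I_v^2\leq(\max I_v)\sum I_v$, and since $\sum_{p\geq p_0}I_p^2\ll(\log p_0)/p_0$ by Chebyshev's estimate, we obtain the following.

\begin{cor}\label{Cor}
For every finite nonempty $S$,
\[
1<\frac{\ell(S)}{B(S)}\leq1+60\Big(\frac{\max_{v\in S}I_v}{\sum_{v\in S}I_v}\Big)^{1/2}.
\]
If $S$ is a finite set of primes with least element $p_0$, then
\[
\ell(S)=B(S)+O\big(\sqrt{(\log p_0)/p_0}\,\big)
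\]
with an absolute implied constant.
\end{cor}

Thus \eqref{FPbound} is an asymptotic equality as soon as no single place carries a positive proportion of the sum. It does not matter whether the sum is large, bounded, or tends to zero.

The best general upper bound that we know of in the literature is due to Bombieri and Zannier \cite{BZ}. For a finite set of primes it reads
\begin{equation}\label{BZupper}
\ell(S)\leq\sum_{p\in S}\frac{\log p}{p-1};
\end{equation}
see \cite{Fili,PS,CF} for other proofs and extensions. The right side always exceeds $2B(S)$, and Corollary~\ref{Cor} removes this factor of two. We have not optimized the constant $30$, and \eqref{BZupper} remains the better bound when $S$ has few elements.

\begin{example*}
Let $S$ consist of any $k$ primes from an interval $(X,2X]$. Then
\[
\ell(S)=\big(1+O(k^{-1/2})\big)B(S),
\]
uniformly in $X$ and in the choice of the primes. If $S$ contains all the primes in the interval and $X\to\infty$, then \eqref{FPbound} and \eqref{BZupper} place $\ell(S)$ asymptotically between $0.3465\ldots$ and $0.6931\ldots$, whereas Theorem~\ref{Main} shows that $\ell(S)\to\frac12\log2=0.3465\ldots$.
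\end{example*}

An error term of the size of the largest energy cannot be avoided. Building on an idea of Petsche, Pottmeyer \cite{Po1} proved that $\ell(\{p\})\geq\log(p/2)/(p+1)$ for odd $p$, and he has recently refined this in \cite{Po2}. Hence the constant $3$ in Theorem~\ref{Main} cannot be lowered below $\frac12$. We extend his argument to show that an excess of the same size occurs for sets of arbitrarily large cardinality.

\begin{prop}\label{Cluster}
Fix $A\geq0$. If $S$ consists of an odd number of primes, all lying in $[p_0,p_0+A]$ with $p_0=\min S$, then
\[
\ell(S)\geq B(S)+\frac{\log p_0}{2p_0}-O_A\Big(\frac1{p_0}\Big).
\]
\end{prop}

By Maynard's theorem \cite{May}, there are infinitely many such sets of any given odd cardinality once $A$ is large enough. The strongest estimate one can hope for in terms of the largest energy is therefore
\[
\ell(S)=B(S)+O\big(\max_{v\in S}I_v\big).
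\]
Theorem~\ref{Main} gives this when $S$ has boundedly many primes in each interval $(X,2X]$. We have been unable to prove or disprove it in general.

\subsection{Uniform height bounds}
A limit infimum ignores finitely many numbers, and these depend on $S$. Fili and Pottmeyer \cite{FPo} made \eqref{FPbound} quantitative, but a prime $p$ contributes to their bound only for numbers of degree greater than $p$. The auxiliary polynomials in our proof of Theorem~\ref{Main} also give a lower bound which has the sharp constant and holds in every degree greater than one.

\begin{thm}\label{Uniform}
Fix $\kappa>1$, and let $S_X$ be the set of primes in $(X,\kappa X]$. Then
\[
\lim_{X\to\infty}\ \inf_{\alpha\in L_{S_X}\setminus\QQ}h(\alpha)=\lim_{X\to\infty}\ell(S_X)=\frac12\log\kappa.
\]
\end{thm}

The proof of Theorem~\ref{Main}(a) has two parts. In \S\ref{SecSmall} we construct small points of $L_S$ from a lower bound for the size of integer-valued polynomials on the unit circle. This duality is modelled on the work of Smith \cite{Smith} and Orloski--Sardari \cite{OS}, and on its development by Burgos Gil--Menares--Qu--Sombra \cite{BMQS} and Qu--Yang \cite{QY}. We derive the totally $p$-adic form that we need from Zhang's arithmetic Nakai--Moishezon theorem.

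The new part is the lower bound for polynomials, proved in \S\ref{SecUpper}. We pass to two variables and let $x$ range over the disc on which $x^p\equiv y\pmod p$. Polarization turns a small polynomial in $y$ into a small polynomial whose degree lies mostly in $x$. Since $x$ is confined to one disc instead of $p$ residue classes, a discriminant estimate in $x$ loses very little.

The use of $x^p-y$, and of the vanishing of its $x$-derivative modulo $p$, goes back to Stepanov's method \cite{Bo}. Frobenius congruences at many primes at once are the basis of Dobrowolski's theorem \cite{Do}. In several variables of unequal weight they also appear in recent work on Landau--Siegel zeros; see \cite{Banks}. The zero estimate in the proof of Theorem~\ref{Uniform} is the Wronskian argument of the Thue--Siegel method.

\section{Integer-valued polynomials and small points}

\subsection{Preliminaries}
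We first record a fact from \cite{FP}. Let $\alpha_n\in L_S$ be distinct, with $h(\alpha_n)\to h_0<\infty$. After passing to a subsequence, the uniform measures on the conjugates of $\alpha_n$ converge weakly to a measure $\nu_v$ on $\PP^1(\QQ_v)$ for each $v\in S$. The proof of \cite[Corollary 2]{FP} and the product formula argument of \cite[\S3]{FP} give
\begin{equation}\label{energy}
\sum_{v\in S}I(\nu_v)\leq2h_0.
\end{equation}
At a prime $p$, the definition of the energy may be written as
\begin{equation}\label{balls}
I(\nu)=\log p\sum_{k\geq1}\sum_U\nu(U)^2,
\end{equation}
where $U$ runs over the closed $\delta$-balls of radius $p^{-k}$ in $\PP^1(\QQ_p)$.

Unless we say otherwise, $S$ will now be a finite nonempty set of primes with least element $p_0$. Put
\[
\theta=\sum_{p\in S}\log p,\quad
\sigma=\sum_{p\in S}\frac{\log p}{p},\quad
\sigma_2=\sum_{p\in S}\frac{\log p}{p^2},\quad
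\rho^2=\sum_{p\in S}\frac{\log^2p}{p^2}.
\]
For $v\notin S$, including $v=\infty$, let $\Omega_v$ be the closed unit bidisc in $\CC_v^2$. For $p\in S$ let
\[
\Omega_p=\{(x,y)\in\CC_p\times\ZZ_p:\ |x-y|_p\leq p^{-1/p}\}.
\]
On $\Omega_p$ we have $|y^p-y|_p\leq1/p$, and hence $|x^p-y|_p\leq1/p$ by the binomial theorem. For nonzero $G\in\QQ[x,y]$ define
\[
\|G\|_v=\sup_{\Omega_v}|G|_v,\qquad H(G)=\sum_v\log\|G\|_v.
\]
By the product formula, $H$ is unchanged by rational scaling.

If $p\in S$ and $G=\sum_jg_j(y)(x-y)^j$, then
\begin{equation}\label{taylor}
\|G\|_p=\max_jp^{-j/p}\|g_j\|_p,\qquad\|g_j\|_p=\max_{\ZZ_p}|g_j|_p.
\end{equation}
Expanding $g\in\QQ[y]$ in the polynomials $\binom yk$ shows that its coefficients have absolute value at most $p^{(\deg g)/(p-1)}\|g\|_p$. It follows that every coefficient $c$ of a polynomial $G$ of total degree at most $s$ satisfies
\begin{equation}\label{coeff}
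|c|_p\leq p^{s/(p-1)}\|G\|_p\qquad(p\in S).
\end{equation}
For $v\notin S$ we simply have $|c|_v\leq\|G\|_v$.

The quantity which will control $\ell(S)$ is
\[
t=\sup\Big\{-\frac{H(g)}{\deg g}:\ g\in\QQ[y]\text{ nonconstant}\Big\}.
\]
The example $g=y$, and the product formula applied to a nonzero coefficient, give
\begin{equation}\label{ttrivial}
0\leq t\leq\sum_{p\in S}\frac{\log p}{p-1}\leq\sigma+2\sigma_2.
\end{equation}

For integers $a,b\geq1$, let $V(a,b)\subset\QQ[x,y]$ be the space of polynomials with $\deg_x\leq a$ and $\deg_y\leq b$. We give it the Euclidean structure in which the monomials are orthonormal. Set
\[
\Lambda(a,b)=\{G\in V(a,b):\ \|G\|_p\leq1\text{ for every prime }p\}.
\]
Let $\Lambda_0(a,b)$ be its subgroup generated by the polynomials
\begin{equation}\label{gens}
x^iy^j\Big(\frac{x^p-y}{p}\Big)^k\Big(\frac{y^p-y}{p}\Big)^l,\qquad p\in S,\quad i+pk\leq a,\quad j+k+pl\leq b.
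\end{equation}
Both groups contain the monomials, and both are lattices by \eqref{coeff}. Write their covolumes as $e^{-N\iota(a,b)}$ and $e^{-N\iota_0(a,b)}$, where $N=(a+1)(b+1)$.

\begin{lemma}\label{Index}
We have
\[
\frac{a+b}2\sigma-\frac{a^2}{6b}\sigma_2-\frac ab\sigma-2\theta\leq\iota_0(a,b)\leq\iota(a,b)\leq\frac{a+b}2(\sigma+2\sigma_2).
\]
\end{lemma}

\begin{proof}
Filter $\Lambda(a,b)$ by total degree. By \eqref{coeff}, each monomial of total degree $s$ contributes at most $s\sum_{p\in S}(\log p)/(p-1)$ to the logarithm of the index of $\ZZ[x,y]\cap V(a,b)$ in $\Lambda(a,b)$. The mean total degree is $(a+b)/2$, which gives the upper bound.

For the lower bound fix $p\in S$. Given $0\leq i\leq a$ and $0\leq j\leq b$, put $k=\min\{\lfloor i/p\rfloor,b-j\}$ and $l=\lfloor j/p\rfloor$. The polynomial
\[
x^{i-pk}y^{j-pl}(x^p-y)^k(y^p-y)^l
\]
lies in $p^{k+l}\Lambda_0(a,b)$, and its leading term is $x^iy^j$ in the lexicographic order with $x>y$. These polynomials thus form a basis of $\ZZ[x,y]\cap V(a,b)$. So $p$ contributes to $\iota_0(a,b)$ at least $\log p$ times the mean of $k+l$.

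The mean of $\lfloor i/p\rfloor+l$ is at least $(a+b)/(2p)-2$. For fixed $i$, the sum of $\lfloor i/p\rfloor-k$ over $j$ is at most $\frac12(i^2/p^2+i/p)$. Hence the mean of $\lfloor i/p\rfloor-k$ is at most $a^2/(6bp^2)+a/(bp)$. Summing over $p$ completes the proof.
\end{proof}

\subsection{The construction of small points}\label{SecSmall}
Suppose we are given functions $u_v:\CC_v\to\RR$, equal to $\log^+|z|_v$ for almost all $v$. For $\beta\in\Qbar$ of degree $d$, with conjugates $\beta_1,\dots,\beta_d$, put
\[
h_u(\beta)=\frac1d\sum_v\sum_{i=1}^du_v(\beta_i),\qquad
h_u(\infty)=\sum_v\lim_{z\to\infty}\big(u_v(z)-\log|z|_v\big).
\]
We use the following case of the arithmetic Nakai--Moishezon theorem; see \cite[Theorem 4.2]{Z1} and \cite[Theorems 1.8 and 1.10]{Z2}.

\begin{thm*}[Zhang]
Assume that the norms $|F(z)|_ve^{-u_v(z)}$, for $\deg F\leq1$, define a semipositive adelic metric on $\mathcal O_{\PP^1}(1)$ over $\QQ$, and that $h_u$ has positive infimum on $\PP^1(\Qbar)$. Then for infinitely many $n$, the polynomials in $\QQ[y]$ of degree at most $n$ have a basis $F_0,\dots,F_n$ such that $|F_i(z)|_v\leq e^{nu_v(z)}$ for all $i$, all $v$ and all $z\in\CC_v$.
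\end{thm*}

\begin{prop}\label{Exist}
For every $T>t$ there are infinitely many $\alpha\in\Qbar$ with $h(\alpha)\leq T$ whose conjugates all lie in $\ZZ_p$ for each $p\in S$. In particular $\ell(S)\leq t$. Moreover, $\ell(S\cup\{\infty\})\leq t+\log6$.
\end{prop}

\begin{proof}
\emph{Step 1: measures.} Let $\Sigma=S\cup\{\infty\}$, let $K_p=\ZZ_p$, let $K_\infty$ be the unit circle, and put $K=\prod_{v\in\Sigma}K_v$. For nonzero $g\in\ZZ[y]$ consider the function
\[
\phi_g(z)=\sum_{v\in\Sigma}\log|g(z_v)|_v+t\deg g\qquad(z\in K).
\]
We have $\phi_{gg'}=\phi_g+\phi_{g'}$ and $\max\phi_g\geq H(g)+t\deg g\geq0$. Take the continuous functions on $K$ that majorize some $\phi_g/n$ with $n\geq1$ an integer. Their uniform closure is a convex cone, and it is disjoint from the open convex cone of strictly negative functions. By the Hahn--Banach theorem, some probability measure on $K$ is nonnegative on the first cone.

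Apply this measure to $\max\{\phi_g,-k\}$ and let $k\to\infty$. We find that its marginals $\nu_v$ satisfy
\begin{equation}\label{dual}
\sum_{v\in\Sigma}\int\log|g|_v\,d\nu_v\geq-t\deg g\qquad\text{for all nonzero }g\in\ZZ[y].
\end{equation}
By averaging, we may assume that $\nu_\infty$ is invariant under complex conjugation.

The measures $\nu_p$ have no atoms. Indeed, let $a\in\ZZ_p$ and $k,m\geq1$. The pigeonhole principle gives a nonzero $g\in\ZZ[y]$ of degree less than $m$, with coefficients bounded by $p^k$, such that $|g(a)|_p\leq p^{-km}$. Then \eqref{dual} yields
\[
\nu_p(\{a\})\,km\log p\leq\log(mp^k)+tm.
\]
Letting $k\to\infty$ and then $m\to\infty$ shows that $\nu_p(\{a\})=0$.

\emph{Step 2: a small basis.} Fix $0<\eps<1$. Since there are no atoms, we can fix $k$ so that the masses $w_{p,a}=\nu_p(a+p^k\ZZ_p)$ satisfy $w_{p,a}\log p<\eps$ for all $p\in S$ and $0\leq a<p^k$. Define
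\begin{align*}
u_p(z)&=\sum_aw_{p,a}\log\max\{|z-a|_p,p^{-k}\}\qquad(p\in S),\\
u_\infty(z)&=t+\eps+\int\log\max\{|z-a|,\eps\}\,d\nu_\infty(a),
\end{align*}
and $u_v=\log^+|\cdot|_v$ elsewhere. Up to constants, these are averages of pullbacks of $\log^+|\cdot|_v$ by affine maps, so they define a semipositive adelic metric.

For $p\in S$ we have $u_p(z)\geq\int\log|z-a|_p\,d\nu_p(a)$, and the same holds for $u_\infty-t-\eps$ at infinity. Let $g\in\ZZ[y]$ be the primitive minimal polynomial of $\beta$, of degree $d$. The product formula for its leading coefficient, together with \eqref{dual}, gives
\[
h_u(\beta)\geq t+\eps+\frac1d\sum_{v\in\Sigma}\int\log|g|_v\,d\nu_v\geq\eps.
\]
Also $h_u(\infty)=t+\eps$. Zhang's theorem therefore provides a basis $F_0,\dots,F_n$ with $n$ as large as we please. Each $F_i$ lies in $\ZZ[y]$, because $u_p\leq0$ on the unit disc of $\CC_p$ for every prime $p$.

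\emph{Step 3: approximation.} For $p\in S$ choose integers $n_{p,a}\geq0$ with sum $n$ and $|n_{p,a}-nw_{p,a}|\leq1$, and set
\[
Q_p(y)=\prod_a\ \prod_{0\leq i<n_{p,a}}(y-a-ip^k).
\]
Fix a prime $q\notin S$ and set $Q_q=y^n-q$. Let $Q_\infty\in\RR[y]$, of degree at most $n$, be arbitrary for the moment. Put $c=\prod_{p\in S}p^{\lceil n\eps/\log p\rceil}$.

Write $Q_v=\sum_i\xi_{v,i}F_i$ with $\xi_{v,i}\in\QQ_v$. By the Chinese remainder theorem there are $\xi_i\in\QQ$, integral outside $S\cup\{q\}$, such that
\[
\xi_i-\xi_{p,i}\in c\ZZ_p\ \ (p\in S),\qquad\xi_i-\xi_{q,i}\in q^2\ZZ_q,\qquad|\xi_i-\xi_{\infty,i}|\leq cq^2.
\]
Then $F=\sum\xi_iF_i$ lies in $\ZZ[y]$, has degree $n$, and is irreducible by Eisenstein's criterion at $q$. It satisfies
\begin{equation}\label{close}
|F-Q_p|_p\leq e^{n(u_p-\eps)}\ \ (p\in S),\qquad|F-Q_\infty|\leq(n+1)cq^2e^{nu_\infty}.
\end{equation}

We claim that for large $n$ all roots of $F$ lie in $\ZZ_p$, for each $p\in S$. Choose $r$ with $p^{r-1}\leq n<p^r$. The closed discs of radius $p^{-k-r}$ about the roots of $Q_p$ are disjoint, and $u_p$ is constant on each of them. At a root $z_0=a+ip^k$ we have
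\begin{align*}
|Q_p'(z_0)|_p&=p^{-k(n_{p,a}-1)}\,|i!\,(n_{p,a}-1-i)!|_p\prod_{a'\neq a}|a-a'|_p^{n_{p,a'}}\\
&\gg e^{nu_p(z_0)}p^{-nw_{p,a}},
\end{align*}
with an implied constant independent of $n$. For large $n$ it follows that
\[
p^{-k-r}|Q_p'(z_0)|_p>e^{n(u_p(z_0)-\eps)}.
\]
By \eqref{close}, the polynomial $F(z_0+p^{k+r}z)/(p^{k+r}Q_p'(z_0))$ is then congruent to $z$ modulo $p\ZZ_p[z]$. Hensel's lemma gives a root of $F$ in $z_0+p^{k+r}\ZZ_p$. There are $n$ choices of $z_0$, so the claim follows.

\emph{Step 4: the height.} If $\alpha$ is a root of $F$, then $nh(\alpha)$ is at most the mean of $\log|F|$ on the unit circle. The function $\log\max\{|z-a|,\eps\}$ is the mean of $\log|z-a'|$ over the circle $|a'-a|=\eps$. By Jensen's formula, the mean of $u_\infty$ on the unit circle is therefore at most $t+2\eps$. Taking $Q_\infty=0$ in \eqref{close}, we get
\[
h(\alpha)\leq t+(|S|+2)\eps+o(1)\qquad(n\to\infty).
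\]
As $\eps$ is arbitrary, this proves the first assertion.

For the last assertion take $Q_\infty=\lambda C_n$, where $C_n(z+z^{-1})=z^n+z^{-n}$ and $\lambda=(n+1)cq^2(3e^{t+\eps})^n$. By \eqref{close} we have $|F-Q_\infty|\leq\lambda$ on the disc $|z|\leq2$. Since $Q_\infty$ alternates between $\pm2\lambda$ at $n+1$ points of $[-2,2]$, all roots of $F$ are real. On the unit circle $|C_n|\leq2^{n+1}$, so $h(\alpha)\leq t+\log6+(|S|+1)\eps+o(1)$.
\end{proof}

\section{Global height bounds}

\subsection{The upper bound}\label{SecUpper}
By \eqref{FPbound} and Proposition~\ref{Exist} we have $\sigma/2\leq B(S)\leq\ell(S)\leq t$. It remains to bound
\[
\eta=t-\sigma/2\geq0.
\]
We estimate the least value of $H$ on $V(D,E)$ from both sides, with $E$ much smaller than $D$. In the lower estimate $\eta$ has weight $2E$, while in the upper estimate it has weight $D/2$.

\begin{lemma}\label{Lower}
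If $1\leq E\leq D$ and $G\in V(D,E)$ is nonzero, then
\[
H(G)\geq-\frac{D+E}2\sigma-2E\eta-\frac E2\log\frac{4D}E-2D\sigma_2.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{Exist} and \eqref{FPbound}, there are distinct $\alpha_n$, with all conjugates in $\ZZ_p$ for each $p\in S$, such that $h(\alpha_n)\to h_0\in[\sigma/2,t]$. We may assume that their conjugates have limit distributions $\nu_p$. Let $w_p$ be the largest $\nu_p$-mass of a residue class modulo $p$. By \eqref{energy} and \eqref{balls} we have $\sum w_p^2\log p\leq2t$. The Cauchy--Schwarz inequality and \eqref{ttrivial} now give
\begin{equation}\label{wp}
\sum_{p\in S}w_p\frac{\log p}p\leq\sqrt{2t\sigma_2}\leq\frac t2+\sigma_2\leq\frac\sigma2+2\sigma_2.
\end{equation}

For nonzero $P\in\QQ[x,y]$ and $a\in\CC_v$, define $M_v(P,a)$ as follows. For $v=\infty$ it is the Mahler measure of $P(x,a)$. For $v=p\in S$ it is the supremum of $|P(x,a)|_p$ on $|x-a|_p\leq p^{-1/p}$. For all other $v$ it is the Gauss norm of $P(x,a)$. Each $M_v$ is multiplicative in $P$. For large $n$ put
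\[
m_n(P)=\frac1{\deg\alpha_n}\sum_v\sum_a\log M_v(P,a),
\]
where $a$ runs over the conjugates of $\alpha_n$ in $\CC_v$, and let $m(P)=\liminf_n m_n(P)$. Since $M_v(G,a)\leq\|G\|_v\max\{1,|a|_v\}^E$, we have
\begin{equation}\label{factors}
H(G)+Et\geq m(G)\geq\sum_Pm(P).
\end{equation}
The sum is over the irreducible factors $P$ of $G$, counted with multiplicity and taken to be primitive in $\ZZ[x,y]$. Write $d=\deg_xP$. There are four cases.

(i) If $P\in\ZZ[y]$, then $m(P)=0$ by the product formula.

(ii) If $P\in\ZZ[x]$, then $M_v(P,a)\geq1$ for $v\notin S$. For $p\in S$ we have $M_p(P,a)\geq p^{-j/p}$, where $j$ is the multiplicity of $a\bmod p$ as a root of $P\bmod p$. These multiplicities sum to at most $d$ over the residue classes. Hence \eqref{wp} gives $m(P)\geq-d(\sigma/2+2\sigma_2)$.

(iii) Suppose that $P$ involves $y$ and that $d\geq2$. Its discriminant $\Delta(y)$ with respect to $x$ is nonzero. For large $n$, neither $\Delta$ nor the leading coefficient of $P$ vanishes at $\alpha_n$, and
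\[
|\Delta(a)|_v\leq c_vM_v(P,a)^{2d-2}.
\]
Here $c_\infty=d^d$ by Mahler's inequality \cite{Mahler}, and $c_p=1$ for primes $p\notin S$. For $p\in S$ we may take $c_p=p^{d(d-1)/p}$. Indeed, the substitution $x\mapsto a+p^{1/p}x$ turns $M_p$ into the Gauss norm, and it multiplies the discriminant by $(p^{1/p})^{d(d-1)}$. The product formula now gives
\[
m(P)\geq-\frac{d\sigma}2-\frac{d\log d}{2(d-1)}\geq-\frac{d\sigma}2-\frac12\log(2d).
\]

(iv) Suppose that $P$ involves $y$ and that $d=1$. If $P=\pm(x-y)$, then $m(P)=h_0-\sigma\geq-\sigma/2$. Otherwise $P(\alpha_n,\alpha_n)\neq0$ for large $n$. We have $|P(a,a)|_v\leq M_v(P,a)\max\{1,|a|_v\}$ at finite places, and twice this bound at infinity. By the product formula,
\[
m(P)\geq-t-\log2=-\frac\sigma2-\eta-\frac12\log4.
\]

In cases (iii) and (iv) we thus have $m(P)\geq-d\sigma/2-\eta-\frac12\log(4d)$. The number $r$ of these factors is at most $E$. If $r\geq1$, concavity of the logarithm shows that the sum of $\log(4d)$ over them is at most $r\log(4D/r)\leq E\log(4D/E)$. Inserting these estimates in \eqref{factors} and writing $t=\sigma/2+\eta$ proves the lemma.
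\end{proof}

\begin{lemma}\label{Upper}
Let $\tau\in(0,\frac18]$ be rational. There are positive integers $D$ and $E=\tau D$, and a nonzero $G\in V(D,E)$, such that
\[
\frac{H(G)}D\leq-\frac{1+\tau}2\sigma-\frac\eta2+\frac{\sigma_2}{3\tau}+\tau\log\frac e\tau+\frac52\sigma_2.
\]
\end{lemma}

\begin{proof}
Choose $g\in\QQ[y]$ of degree $d\geq1$ with $H(g)\leq-(t-\sigma_2/4)d$. For every prime $p$ the norm $\|g\|_p$ is an integral power of $p$, so we may scale $g$ to make all these norms equal to $1$. We let $D\to\infty$ through multiples of $2d$ for which $E=\tau D$ is an integer. Put $f=g^{D/(2d)}$, so that
\begin{equation}\label{fsmall}
\deg f=\frac D2,\qquad\log\|f\|_\infty\leq-\frac D2\Big(\frac\sigma2+\eta-\frac{\sigma_2}4\Big).
\end{equation}

\emph{The polar map.} For $G\in V(D,E)$, let $\Pi G$ be the coefficient of $s^E$ in
\[
(1+s)^D\,G\Big(\frac{y+sx}{1+s},\,y\Big).
\]
Direct expansion gives two formulas:
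\begin{align}
\Pi(x^iy^j)&=\sum_k\binom ik\binom{D-i}{E-k}x^ky^{i+j-k},\label{Pi1}\\
\Pi\Big(\sum_{j\leq D}g_j(y)(x-y)^j\Big)&=\sum_{j\leq E}\binom{D-j}{E-j}g_j(y)(x-y)^j.\label{Pi2}
\end{align}
The nonzero terms of \eqref{Pi1} have $k\leq E$ and $i-k\leq D-E$. So $\Pi$ maps $V(D,E)$ to $V(E,D)$, and both spaces have dimension $N=(D+1)(E+1)$. The coefficients in \eqref{Pi1} sum to $\binom DE$, so the Euclidean operator norm satisfies
\begin{equation}\label{Pinorm}
\|\Pi\|\leq\sqrt N\binom DE\leq\sqrt N\,(e/\tau)^{\tau D}.
\end{equation}

If $\Pi G=0$, then $(x-y)^{E+1}$ divides $G$ by \eqref{Pi2}, and so $G=0$ because $\deg_yG\leq E$. Thus $\Pi$ is bijective. By \eqref{taylor} and \eqref{Pi2} it does not increase $\|\cdot\|_p$ for $p\in S$, and by \eqref{Pi1} the same holds at the other primes. Therefore $\Pi\Lambda(D,E)$ is a sublattice of $\Lambda(E,D)$, of index
\begin{equation}\label{ind}
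|\det\Pi|\;e^{N(\iota(E,D)-\iota(D,E))}.
\end{equation}

\emph{A sublattice of small covolume.} The lattice $\Gamma=f\cdot\Lambda(E,D/2)$ is contained in $\Lambda(E,D)$ and has rank $N'=(E+1)(D/2+1)$. By Parseval's identity, multiplication by $f$ has operator norm at most $\|f\|_\infty$. The covolume of $\Gamma$ in its real span therefore satisfies
\[
\covol\Gamma\leq\|f\|_\infty^{N'}e^{-N'\iota(E,D/2)}.
\]
Let $\Gamma'=\Lambda(D,E)\cap\Pi^{-1}\Gamma$. The index of $\Pi\Gamma'$ in $\Gamma$ is at most \eqref{ind}. Moreover, $\Pi$ multiplies $N'$-dimensional volumes by at least the product of its $N'$ smallest singular values, and this product is at least $|\det\Pi|\,\|\Pi\|^{N'-N}$. The determinants cancel, leaving
\begin{align*}
\frac{\log\covol\Gamma'}{N'}\leq{}&\log\|f\|_\infty-\iota(E,D/2)+\frac{N-N'}{N'}\log\|\Pi\|\\
&+\frac N{N'}\big(\iota(E,D)-\iota(D,E)\big).
\end{align*}

By Minkowski's theorem, $\Gamma'$ contains a nonzero $G$ of Euclidean norm at most $\sqrt{N'}(\covol\Gamma')^{1/N'}$. The norm $\|G\|_\infty$ is at most $\sqrt N$ times this. Also $H(G)\leq\log\|G\|_\infty$, since $G\in\Lambda(D,E)$. Now $N/N'\to2$, and Lemma~\ref{Index} gives
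\begin{align*}
\iota(E,D/2)&\geq D\Big(\frac\sigma4+\frac{\tau\sigma}2-\frac{\tau^2\sigma_2}3\Big)-O(1),\\
\iota(E,D)-\iota(D,E)&\leq D\Big((1+\tau)\sigma_2+\frac{\sigma_2}{6\tau}\Big)+O(1).
\end{align*}
Combining these with \eqref{fsmall} and \eqref{Pinorm}, we obtain
\[
\frac{H(G)}D\leq-\frac{1+\tau}2\sigma-\frac\eta2+\frac{\sigma_2}{3\tau}+\tau\log\frac e\tau+\Big(\frac{17}8+2\tau+\frac{\tau^2}3\Big)\sigma_2+o(1).
\]
The last bracket is less than $5/2$, so the lemma holds for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (a)]
Assume first that $\infty\notin S$. Lemmas~\ref{Lower} and~\ref{Upper} together give
\begin{equation}\label{key}
\Big(\frac12-2\tau\Big)\eta\leq\frac{\sigma_2}{3\tau}+\frac32\tau\log\frac4\tau+\frac92\sigma_2
\end{equation}
for rational $\tau\in(0,\frac18]$, and hence for all real $\tau$ in this range. We use the elementary estimates
\[
\sigma_2\leq\rho\Big(\sum_{p\geq p_0}p^{-2}\Big)^{1/2}\leq\frac34\rho,\qquad
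\sigma_2\leq\frac{\rho^2}{\log p_0},\qquad\rho\geq\frac{\log p_0}{p_0}.
\]
Take $\tau=\sigma_2/(6\rho)\leq\frac18$. As $\tau\log(4/\tau)$ is increasing on $(0,1]$,
\[
\tau\log\frac4\tau\leq\max\Big\{\tau,\frac1{6p_0}\Big\}\log(24p_0)\leq\frac{\rho\log(24p_0)}{6\log p_0}\leq\rho.
\]
So \eqref{key} gives $\eta\leq8\rho+6\rho+18\sigma_2\leq28\rho$. Since $\sigma/2\leq B(S)$ and $\rho^2\leq\sum I_p^2$, the required bound follows from $\ell(S)\leq t=\sigma/2+\eta$.

For large $p_0$ take instead $\tau=\rho/(2\log p_0)\geq1/(2p_0)$. As $p_0\to\infty$ we have $\tau\to0$ and $\sigma_2=o(\rho)$, uniformly in $S$. Then \eqref{key} gives
\[
\eta\leq(2+o(1))\Big(\frac23+\frac34\Big)\rho,
\]
which is eventually less than $3\rho$.

Finally we add the real place. By Proposition~\ref{Exist} and the Cauchy--Schwarz inequality,
\[
\ell(S\cup\{\infty\})-B(S)\leq28\rho+\log6\leq28\rho+5I_\infty\leq30(\rho^2+I_\infty^2)^{1/2}.
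\]
The only remaining set is $\{\infty\}$, for which the numbers $2\cos(2\pi/n)$ show that $\ell(\{\infty\})\leq\log2$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{Main} (b)]
Here $S$ is any nonempty set of places with $B=B(S)<\infty$, and we may assume that $\ell(S)<\infty$. Choose distinct $\alpha_n\in L_S^\times$ with $h(\alpha_n)\to\ell(S)$ and with limit distributions $\nu_v$ for $v\in S$. The function $-\log\delta(x,0)=\log^+|1/x|_v$ is nonnegative and lower semicontinuous. Since $h(\alpha_n)=h(1/\alpha_n)$, it follows that
\begin{equation}\label{atzero}
\ell(S)\geq\sum_{v\in S}\int-\log\delta(x,0)\,d\nu_v(x).
\end{equation}
If $\ell(S)=B$, then \eqref{energy} forces $\nu_v=\mu_v$ for every $v\in S$. Each integral in \eqref{atzero} then equals $I_v$, as computed in the proof of \cite[Theorem 1]{FP}. This gives $B\geq2B$, which is absurd.

Now let $S$ be a finite set of primes, and put $\omega=\ell(S)-B$. We have $\mu_p(p\ZZ_p)+\mu_p(p^2\ZZ_p)=1/p$. Set
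\[
d_p=\frac1p-\nu_p(p\ZZ_p)-\nu_p(p^2\ZZ_p).
\]
Since $\mu_p$ gives equal mass to balls of equal radius, \eqref{balls} yields
\[
I(\nu_p)-I_p=\log p\sum_{k\geq1}\sum_U\big(\nu_p(U)-\mu_p(U)\big)^2\geq\frac12d_p^2\log p.
\]
Hence $\sum d_p^2\log p\leq4\omega$ by \eqref{energy}. From \eqref{atzero} and the Cauchy--Schwarz inequality we get
\[
B+\omega\geq\sum_{p\in S}\Big(\frac1p-d_p\Big)\log p\geq\sigma-2\sqrt{\theta\omega}.
\]
As $\sigma\geq\frac32B$, this implies $\omega+2\sqrt{\theta\omega}\geq B/2$. But $B\leq\theta/3$, so if $\omega\leq B^2/(20\theta)$, the left side would be at most $B/60+B/\sqrt5<B/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Cluster}]
Write the primes as $p_i=p_0+a_i$ for $0\leq i<k$, with $k$ odd. There are finitely many patterns $(a_i)$, so we may fix one. By \eqref{FPbound} we may assume that $p_0$ is large.

Consider polynomials $P(s,x)$ and $Q(s,x)$ of degree at most $(k-1)/2$ in $s$. The conditions
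\[
P(-a_i,x)=x^{a_i}Q(-a_i,x)\qquad(0\leq i<k)
\]
are $k$ linear equations over $\QQ(x)$ in $k+1$ unknowns. They have a nonzero solution with $P,Q\in\ZZ[s,x]$, depending only on the pattern. Put
\[
f(x)=x^{p_0}P(p_0,x)-xQ(p_0,x).
\]
For large $p_0$ the two terms are not both zero and have no monomial in common, so $f\neq0$. We have $\deg f<n$ for some $n=p_0+O(1)$, and the sum of the absolute values of the coefficients of $f$ is $O(p_0^{(k-1)/2})$.

Since $p_0\equiv-a_i\pmod{p_i}$, we have $f\equiv(x^{p_i}-x)Q(-a_i,x)\pmod{p_i}$. Treating $|z|_p\leq1$ and $|z|_p\geq p$ separately, we find that
\[
|f(z)|_p\leq p^{-1}\max\{1,|z|_p\}^n\qquad(p\in S,\ z\in\QQ_p).
\]
If $\alpha\in L_S$ is not a root of $f$, the product formula therefore gives
\[
nh(\alpha)\geq k\log p_0-\frac{k-1}2\log p_0-O(1).
\]
As $B(S)=k(\log p_0)/(2p_0)+O(1/p_0)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
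Let $S=S_X$. By the prime number theorem, $\sigma\to\log\kappa$, $\theta=O(X)$ and $\sigma_2=O(1/X)$, with constants depending only on $\kappa$. Corollary~\ref{Cor} gives $\ell(S)\to\frac12\log\kappa$. By Northcott's theorem the infimum in the statement is at most $\ell(S)$. It remains to fix $\eps>0$ and to show that
\[
Z=\{\alpha\in L_S:\ h(\alpha)\leq\tfrac12\log\kappa-3\eps\}
\]
is contained in $\QQ$ for large $X$.

Fix a large integer $R$, put $D=R\lceil X\rceil$ and $E=R^2$, and let $X$ be large in terms of $R$. Lemma~\ref{Index} gives $\iota_0(D,E)\geq D\sigma/2-O(X)$, with a constant independent of $R$. If $R$ is large enough, Minkowski's theorem gives a nonzero $G\in\Lambda_0(D,E)$ whose coefficients have absolute values summing to at most $e^{-D(\sigma/2-\eps)}$.

Fix $0<\gamma<1/(2R)$ with $\gamma\log(e/\gamma)\leq\eps$, and set $J=\lfloor\gamma D\rfloor\leq X$. For $0\leq r\leq J$ let $G_r=\partial_x^rG/r!$. We claim that every conjugate $z\in\CC_v$ of an element of $L_S$ satisfies
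\begin{equation}\label{jets}
|G_r(z,z)|_v\leq c_v\max\{1,|z|_v\}^{D+E},
\end{equation}
where $c_\infty=e^{-D(\sigma/2-2\eps)}$ and $c_p=1$ for every prime $p$. At infinity this follows from $\binom Dr\leq e^{\eps D}$. For $p\notin S$ it holds because $G_r\in\ZZ_p[x,y]$.

Let $p\in S$. Since $E<p$, the generators \eqref{gens} have $l=0$. So $G$ lies in the $\ZZ_p$-span of the polynomials
\[
x^iy^j\Big(\frac{x^p-y}p\Big)^k,\qquad i+pk\leq D,\quad j+k\leq E.
\]
This span is stable under $\partial_x$, because $\partial_x\big((x^p-y)/p\big)=x^{p-1}$. It contains $G_r$, because $r<p$. Finally, $|(z^p-z)/p|_p\leq\max\{1,|z|_p\}^{p+1}$ for $z\in\QQ_p$. This proves \eqref{jets}.

For large $X$, every $\alpha\in Z$ satisfies $(D+E)h(\alpha)<D(\sigma/2-2\eps)$. By \eqref{jets} and the product formula, $G_r(\alpha,\alpha)=0$ for all $r\leq J$. That is, $G(x,\alpha)$ vanishes to order greater than $J$ at $x=\alpha$.

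Regard $G$ as a polynomial in $y$. Its coefficients span a subspace of $\QQ[x]$ of dimension at most $E+1$. The Wronskian $W$ of a basis is nonzero, of degree at most $(E+1)D$. There are at most $E$ numbers $\alpha$ for which $G(x,\alpha)$ vanishes identically. For any other $\alpha\in Z$, the polynomial $G(x,\alpha)$ belongs to a basis of this subspace over $\Qbar$, so $W$ vanishes at $\alpha$ to order at least $J-E$. Hence
\[
|Z|\leq E+\frac{(E+1)D}{J-E},
\]
which stays bounded as $X\to\infty$.

The set $Z$ is stable under Galois conjugation, so its elements have bounded degree. By Northcott's theorem they lie in a finite set independent of $X$. Let $\alpha$ be an irrational member of this finite set. By Chebotarev's density theorem, the proportion of primes in $(X,\kappa X]$ that split completely in $\QQ(\alpha)$ tends to a limit of at most $\frac12$. Thus $\alpha\notin L_S$ for large $X$, and so $Z\subset\QQ$.
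\end{proof}

\end{document}
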